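\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}

\begin{document}

\title{Quadrature rules with one node in each piece\\ of a partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact $d$ dimensional manifold be cut into measurable pieces $U_j$ of diameter at most $\delta$. We look for nodes $z_j\in U_j$ such that
\[
\Big|\sum_{j=1}^N|U_j|f(z_j)-\int_\M f(x)dx\Big|\le c\,\delta^{\alpha}\|f\|_{\W^{\alpha,p}}.
\]
Brandolini, Choirat, Colzani, Gigante, Seri and Travaglini found such nodes for $p=2$ and $d/2<\alpha<d/2+1$, and random sampling does not go beyond $d/2+1$. We prove that they exist for every $p$ when $d/p<\alpha<d+1$, and that they need not exist when $\alpha>d+1$. If the pieces have measure comparable to $\delta^d$ then, whatever their shape, the rule can be made exact on all eigenfunctions of frequency up to $c/\delta$, and the estimate holds for every $\alpha>d/p$.
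\end{abstract}

\section{Introduction}

Let $\M$ be a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary. We write $|x-y|$ for the distance and $dx$ for the Riemannian measure, scaled to have total mass $1$. The Laplace Beltrami operator $\Delta$ has eigenvalues $\{\lambda^2\}$, $\lambda\ge0$, and a real orthonormal basis of eigenfunctions $\{\varphi_\lambda\}$. The span of those with $\lambda\le L$ is denoted by $\Pi_L$. The Sobolev space $\W^{\alpha,p}$ has norm $\|(I+\Delta)^{\alpha/2}f\|_p$. We always assume $1\le p\le\infty$ and $\alpha>d/p$, so that its elements are continuous.

A partition is a decomposition $\M=U_1\cup\dots\cup U_N$ into disjoint measurable pieces of measure $\omega_j=|U_j|>0$. A choice of nodes $z_j\in U_j$ gives a Riemann sum, with worst case error
\[
\E_{\alpha,p}=\sup\Big\{\Big|\sum_{j=1}^N\omega_jf(z_j)-\int_\M f(x)dx\Big|:\ \|f\|_{\W^{\alpha,p}}\le1\Big\}.
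\]
The partition, and with it the weights, are given, and the question is how small the error can be made by choosing the nodes. Theorem 2.7 of \cite{BCCGST}, the first main result of that paper, says that if the pieces have diameter at most $\delta$, then one can achieve $\E_{\alpha,2}\le c\delta^\alpha$ for $d/2<\alpha<d/2+1$. Here we prove the following.

\medskip
\textit{(1) Let $0<\delta\le1$ and $0<\omega\le\delta^d$. Every partition into pieces of measure at most $\omega$ and diameter at most $\delta$ has nodes $z_j\in U_j$ such that, for all $p$ and all $\alpha\ne d,d+1$,
\[
\E_{\alpha,p}\le c\left(\omega^{\alpha/d}+\omega\delta^{\alpha-d}+\omega\delta\right).
\]
With no assumption on the measures of the pieces, one can achieve $\E_{\alpha,p}\le c\delta^\alpha$ in the whole range $d/p<\alpha<d+1$.}

\medskip
\textit{(2) For all such $\omega$ and $\delta$, and for all $\alpha$ and $p$, there is a partition for which the displayed inequality is reversed, with another constant $c>0$, by every choice of nodes. In particular, the bound $c\delta^\alpha$ is false for general partitions when $\alpha>d+1$.}

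\medskip
\textit{(3) Let $0<\eta\le1$. Suppose that the pieces have diameter at most $\delta$, and that each closed ball of radius $\delta/\eta$ contains a piece of measure at least $\eta\delta^d$. Then there are nodes $z_j\in U_j$ such that
\[
\sum_{j=1}^N\omega_jP(z_j)=\int_\M P(x)dx\qquad\text{for all }P\in\Pi_{c/\delta},
\]
where $c>0$ depends only on $\M$ and $\eta$. For these nodes $\E_{\alpha,p}=O(\delta^\alpha)$ for all $p$ and all $\alpha>d/p$.}

\medskip
Thus the threshold for arbitrary partitions is $d+1$. At the threshold itself our answer is not complete: for $p\ge2$ we obtain $c\delta^{d+1}\log^{1/2}(2/\delta)$, against the lower bound $c\delta^{d+1}$. For $\alpha<d$ the diameters turn out to be irrelevant, and every partition into $N$ sets of equal measure has nodes with error $O(N^{-\alpha/d})$. By \cite{BCCGST}, no rule with $N$ nodes has a better order.

The hypothesis in (3) holds when all pieces have measure at least $\eta\delta^d$, and it says nothing about their shape. For example, cut the torus into cubes of side $1/n$, and split each cube in any way into two measurable sets of equal measure, possibly both with empty interior. Then one can pick a point in each of these $2n^d$ sets so that the equal weight rule integrates exactly all trigonometric polynomials of degree at most $cn$.

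The nodes in \cite[Theorem 2.7]{BCCGST} are chosen independently at random. For pieces of measure about $1/N$ and diameter about $N^{-1/d}$, this method is extended in \cite{BCCGT} to $p>1$ and $d/p<\alpha<d$, and it is shown there that on average it gives the order $N^{-\alpha/d}$ only when $\alpha<d/2+1$. See \cite{BSSW} for the sphere. Exact rules with equal weights and $N\approx L^d$ nodes were obtained on spheres by Bondarenko, Radchenko and Viazovska \cite{BRV1} and on manifolds by Gariboldi and Gigante \cite{GG}, and prescribed unequal weights are treated in \cite{EEGGP}. In these papers the nodes start in the pieces of a partition, but they follow a gradient flow and may leave them. The result closest to (3) is in \cite{BRV2}, where the nodes stay in the pieces of a specially constructed partition of the sphere into convex sets of equal area. All these proofs use degree theory, which requires nodes that move continuously, and this is impossible inside a general measurable set. Our substitute is a stable form of the theorem of Steinhaus \cite{St} on sums of sets of positive measure, Lemma \ref{Lsum}. The proof of (1) uses the rounding method of Beck and Fiala \cite{BF}. For a recent application of vector balancing to random equal weight rules with uniform marginals, see \cite{Er}.

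Results (1), (2) and (3) are proved in Section 2. Section 3 treats the exponent $d+1$ and contains some remarks.

\section{Main results}

The letter $c$ denotes positive constants which may depend on $\M$, $\alpha$, $p$ and, where it occurs, $\eta$, but never on the partition. Given the nodes, we put
\[
d\nu=\sum_j\omega_j\delta_{z_j},\qquad d\mu=d\nu-dx.
\]
We shall use the following known estimate, see \cite[Theorem 2.1]{FM} and \cite[Section 3]{GG}.

\begin{lem}\label{Lker}
Let $g$ be a smooth even function supported in $[-4,4]$. For all integers $a,b,n\ge0$ and all $R\ge1$,
\[
\Big|\nabla_x^a\nabla_y^b\sum_\lambda g(\lambda/R)\varphi_\lambda(x)\varphi_\lambda(y)\Big|\le cR^{d+a+b}(1+R|x-y|)^{-n},
\]
where $c$ depends only on $\M,a,b,n$ and on bounds for finitely many derivatives of $g$.
\end{lem}

From now on $R$ runs through $1,2,4,\dots$ Fix a smooth even function $\psi$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\chi_1=\psi$ and $\chi_R(\lambda)=\psi(\lambda/R)-\psi(2\lambda/R)$ for $R\ge2$, so that $\sum_R\chi_R=1$. Define
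\[
\Phi_R(x,y)=\sum_\lambda\chi_R(\lambda)\varphi_\lambda(x)\varphi_\lambda(y),\qquad
\mu_R(y)=\int_\M\Phi_R(x,y)d\mu(x),
\]
and define $f_R$ in the same way for a function $f$. Lemma \ref{Lker} gives the Bernstein inequality $\|\nabla P\|_\infty\le cR\|P\|_\infty$ on $\Pi_{2R}$. It also shows that, for real $s$ and $1\le r\le\infty$,
\begin{equation}\label{mult}
\|(I+\Delta)^{s/2}P\|_r\le c_sR^s\|P\|_r
\end{equation}
whenever the frequencies of $P$ lie in the support of $\chi_R$.

\begin{lem}\label{Lerr}
Let $1/p+1/p'=1$. Then $\E_{\alpha,p}\le c\sum_RR^{-\alpha}\|\mu_R\|_{p'}$. Moreover, if $S\ge1$ and every ball of radius $1/S$ has $\nu$ measure $O(S^{-d})$, then
\[
\sum_{R>S}R^{-\alpha}\|\mu_R\|_{p'}\le cS^{-\alpha}.
\]
\end{lem}

\begin{proof}
Let $\|f\|_{\W^{\alpha,p}}\le1$. By \eqref{mult} and Lemma \ref{Lker},
$|f_R(y)|\le cR^{-\alpha}\|\Phi_R(\cdot,y)\|_{p'}\le cR^{d/p-\alpha}$, so $\sum f_R$ converges uniformly to $f$. In the same way
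$|\int f_Rd\mu|=|\int f\mu_R\,dy|\le cR^{-\alpha}\|\mu_R\|_{p'}$. This proves the first claim.

For the second, Lemma \ref{Lker} gives $\|\mu_R\|_1\le c$ and, for $R>S$,
\[
|\mu_R(y)|\le cR^d\int_\M(1+S|x-y|)^{-d-1}(d\nu(x)+dx)\le c(R/S)^d.
\]
Hence $\|\mu_R\|_{p'}\le c(R/S)^{d/p}$, and we can sum because $\alpha>d/p$.
\end{proof}

The next lemma is the theorem of Beck and Fiala \cite{BF}, with several choices allowed for each index. Selection problems of this kind are studied in \cite{BG} and \cite{AB}. We include the short proof.

\begin{lem}\label{LBF}
Let $V_1,\dots,V_N$ be subsets of the unit ball of $\ell^1$ in $\R^n$, each with $0$ in its convex hull. Then there are $v_j\in V_j$ with $\|\sum_jv_j\|_\infty\le2$.
\end{lem}

\begin{proof}
Start with finitely supported probabilities $\pi_j$ on $V_j$ with mean zero, and consider the vector $F=\sum_j\sum_v\pi_j(v)v$. Call $j$ undecided if the support $S_j$ of $\pi_j$ has at least two points. Call a coordinate $i$ heavy if
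\[
\sum_{j\text{ undecided}}\ \sum_{v\in S_j}|v^{(i)}|>2.
\]
As long as there are undecided indices, the number of heavy coordinates is less than $\frac12\sum\#S_j\le\sum(\#S_j-1)$, both sums being over these indices. So there is a nonzero perturbation of the $\pi_j$, carried by their supports, which preserves their total masses and the heavy coordinates of $F$. Follow it until some support shrinks, and repeat. After finitely many steps every $\pi_j$ is a point mass. A coordinate of $F$ is zero while it is heavy, and afterwards it changes by at most $2$ in all.
\end{proof}

We shall apply this lemma together with the fact that the mean of a bounded random vector in $\R^n$ belongs to the convex hull of its range. The next theorem and its corollary give Result (1).

\begin{thm}\label{Tup}
Let $0<\delta\le1$ and $0<\omega\le\delta^d$, and suppose that $\omega_j\le\omega$ and $\min\{1,\operatorname{diam}U_j\}\le\delta$ for all $j$. There are nodes $z_j\in U_j$, independent of $\alpha$ and $p$, such that
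\[
\E_{\alpha,p}\le c\begin{cases}
\omega^{\alpha/d}&\text{if }\alpha<d,\\
\omega\log^2(2\delta^d/\omega)&\text{if }\alpha=d,\\
\omega\delta^{\alpha-d}&\text{if }d<\alpha<d+1,\\
\omega\delta\log^2(2/\delta)&\text{if }\alpha=d+1,\\
\omega\delta&\text{if }\alpha>d+1.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $T\le S$ be the powers of two with $1\le T\delta<2$ and $1\le S\omega^{1/d}<2$. Consider the two ranges $1\le R\le T$ and $T<R\le S$. If $R$ is the $i$th element of a range with $n$ elements, put
\[
w_R=i^{-2}+(n+1-i)^{-2}+n^{-1},\qquad a_R=\omega R^d\min\{1,R\delta\}.
\]
Note that $\sum_{R\le S}w_R\le10$.

Let $Y_R$ be a maximal $\varepsilon/R$ separated subset of $\M$. If the constant $\varepsilon$ is small, the Bernstein inequality gives $\|P\|_\infty\le2\max_{Y_R}|P|$ on $\Pi_{2R}$. By Lemma \ref{Lker},
\[
\sum_{y\in Y_R}|\Phi_R(x,y)|\le cR^d,\qquad\sum_{y\in Y_R}|\nabla_x\Phi_R(x,y)|\le cR^{d+1}.
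\]
Integrating the second bound along a geodesic, we get
\begin{equation}\label{col}
\sum_{y\in Y_R}|\Phi_R(z,y)-\Phi_R(x,y)|\le cR^d\min\{1,R\delta\}\qquad(x,z\in U_j).
\end{equation}
Let $\{D\}$ be a partition of $\M$ into Voronoi cells of $Y_S$. To a point $z\in U_j$ associate the vector with coordinates
\[
\frac{w_R}{a_R}\int_{U_j}\big(\Phi_R(z,y)-\Phi_R(x,y)\big)dx,\qquad
\frac1\omega\int_{U_j}\big(\mathbf 1_D(z)-\mathbf 1_D(x)\big)dx,
\]
indexed by the pairs $R\le S$, $y\in Y_R$, and by the cells $D$. By \eqref{col} its $\ell^1$ norm is at most $c$, and its mean over $z\in U_j$ is zero. Lemma \ref{LBF} therefore provides nodes with
\[
\|\mu_R\|_\infty\le ca_R/w_R\quad(R\le S),\qquad|\mu(D)|\le c\omega.
\]
By the second inequality, balls of radius $1/S$ have $\nu$ measure $O(S^{-d})$. Hence Lemma \ref{Lerr} gives
\[
\E_{\alpha,p}\le c\,\omega\delta\sum_{R\le T}\frac{R^{d+1-\alpha}}{w_R}+c\,\omega\sum_{T<R\le S}\frac{R^{d-\alpha}}{w_R}+c\,\omega^{\alpha/d}.
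\]
Over a range with $n$ elements, $\sum R^\gamma/w_R$ is at most $c_\gamma\max R^\gamma$ if $\gamma\ne0$, and at most $n^2$ if $\gamma=0$. For $\alpha=d$ and $\alpha=d+1$ this gives the stated bounds. For the other values it gives $c(\omega^{\alpha/d}+\omega\delta^{\alpha-d}+\omega\delta)$, and the statement lists the largest of these three terms.
\end{proof}

\begin{cor}\label{Cup}
Every partition into pieces of diameter at most $\delta$ has nodes $z_j\in U_j$ such that $\E_{\alpha,p}\le c\delta^\alpha$ for all $1\le p\le\infty$ and $d/p<\alpha<d+1$.
\end{cor}

\begin{proof}
After multiplying $\delta$ by a constant we have $\omega_j\le\delta^d$. If $\delta\le1$, apply the theorem with $\omega=\delta^d$. If $\delta>1$, the Sobolev imbedding suffices.
\end{proof}

Result (2) comes from pieces with two distant components, surrounded by pieces which are too small to compensate for them.

\begin{thm}\label{Tlow}
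Given $\alpha$, $p$, $0<\delta\le1$ and $0<\omega\le\delta^d$, there is a partition into pieces of measure at most $\omega$ and diameter at most $\delta$ such that, for all nodes $z_j\in U_j$,
\[
\E_{\alpha,p}\ge c\left(\omega^{\alpha/d}+\omega\delta^{\alpha-d}+\omega\delta\right).
\]
\end{thm}

\begin{proof}
It suffices to treat each of the three terms separately. Identify a small coordinate patch with $[0,1]^d$, in such a way that distances and measures on $\M$ are comparable to the Euclidean ones and do not exceed them, and that the density of $dx$ varies by a factor at most $5/4$.

Let $\omega^{1/d}\le s\le\delta$, $n=\lceil\sqrt d/s\rceil$ and $t=\omega^{1/d}/s\le1$. Cut the patch into $n^d$ equal cubes. In the cube with center $x$ take the two closed balls of radius $t/(10n)$ with centers $x\pm(1/(4n),0,\dots,0)$. Their union has measure between $c\omega$ and $\omega$ and diameter at most $\delta$. We call these unions the special pieces, and we cut the rest of $\M$ into pieces of very small diameter $\varepsilon$.

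Let the nodes be given. In each special piece select the ball which does not contain the node. Let $f$ be a sum of rescaled copies of a fixed bump, each equal to $1$ on a selected ball and supported in the concentric ball of radius $1/(5n)$. Then $\|(I+\Delta)^kf\|_\infty\le c_ks^{-2k}$ for every integer $k\ge0$. Taking $2k>\alpha$, we get from \eqref{mult}
\[
\|f\|_{\W^{\alpha,p}}\le c\sum_RR^\alpha\min\{1,(Rs)^{-2k}\}\le cs^{-\alpha}.
\]
The special pieces contribute at most $-c\omega s^{-d}$ to $\int fd\mu$, and the others contribute $O(\varepsilon/s)$. For small $\varepsilon$ it follows that $\E_{\alpha,p}\ge c\omega s^{\alpha-d}$. The values $s=\omega^{1/d}$ and $s=\delta$ give the first two terms.

For the third term take $s=\delta$, but keep only one special piece $A\cup A'$, where $A$ is the ball which contains the node $z$. Let $f$ be a fixed smooth function on $\M$ which equals the first coordinate on the patch. Then
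\[
\Big|\int_{A\cup A'}(f(z)-f(x))dx\Big|\ge\frac{3|A'|-2|A|}{10n}\ge c\omega\delta,
\]
and the other pieces contribute $O(\varepsilon)$.
\end{proof}

We turn to Result (3). The plan is to control the first moments of small groups of nodes exactly, and to use them to correct all other errors by successive approximation. The $n$th correction has size $2^{-n}$, and it must be realized by moving the nodes by $O(2^{-n})$ inside their pieces. The next two lemmas do this on the line.

A real function $\zeta$, defined on a set of sequences $q=(q_i)$, is called \emph{stable} if, for every $n\ge0$,
\[
|\zeta(q)-\zeta(q')|\le2^{1-n}\qquad\text{whenever }q_i=q_i'\text{ for all }i\le n.
\]
For $E\subset[0,1]$, let $E(n)$ be the union of the closed dyadic subintervals of $[0,1]$ of length $2^{-n}$ which meet $E$. These sets decrease with $n$. Put $\kappa=1-1/250$.

\begin{lem}\label{Lgame}
Let $1\le a\le b$ be integers, and let $E_1,\dots,E_{80}$ be nonempty subsets of $[0,1]$ with $|E_j(b)|\ge\kappa|E_j(a)|$. There are stable functions $\zeta_j$ with values in $E_j$, defined on the sequences $(q_a,\dots,q_b)$ with $|q_n|\le2^{-n-4}$, such that
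\[
\Big|\sum_{j=1}^{80}\big(\zeta_j(q)-\zeta_j(0)\big)-\sum_{n=a}^bq_n\Big|\le162\cdot2^{-b}.
\]
\end{lem}

\begin{proof}
Put $h_n=2^{-n-4}$. By hypothesis, for each $j$ there is a dyadic interval $I_j$ of length $2^{-a}$ such that $G_j=I_j\setminus E_j(b)$ has measure at most $|I_j|/250$. We shall move one point in each $I_j$ and make it end outside $G_j$.

\emph{Step 1: a potential.} Fix $j$ and omit it from the notation. Let $u_{b+1}=\mathbf 1_G$, and for $n=b,b-1,\dots,a$ define on $\R$
\begin{align*}
v_n(x)&=\min\Big\{u_{n+1}(x),\ \frac{u_{n+1}(x+h_n)+u_{n+1}(x-h_n)}2\Big\},\\
g_n(x)&=|v_n(x+h_n)-v_n(x)|+|v_n(x-h_n)-v_n(x)|,\\
u_n(x)&=v_n(x)+g_n(x)/20.
\end{align*}
These functions are nonnegative and integrable. We claim that
\begin{equation}\label{pot}
\int u_a\le\tfrac43|G|.
\end{equation}
The point is that first differences are controlled by second differences, as in Marchaud's inequality. Put
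\[
t_n=\|u_{n+1}(\cdot+h_n)-u_{n+1}\|_1,\qquad
s_n=\|u_{n+1}(\cdot+h_n)-2u_{n+1}+u_{n+1}(\cdot-h_n)\|_1.
\]
A second difference has integral zero, so $\int(u_{n+1}-v_n)=\|u_{n+1}-v_n\|_1=s_n/4$. It follows that $\int g_n\le2t_n+s_n$, and then that
\begin{equation}\label{step}
\int u_n-\int u_{n+1}\le\frac{t_n-2s_n}{10},\qquad\|u_n-u_{n+1}\|_1\le\frac{t_n+3s_n}{10}.
\end{equation}
Twice a first difference of step $h_n$ is a first difference of step $2h_n=h_{n-1}$ plus a second difference. Hence
\[
2t_n\le\|u_{n+1}(\cdot+h_{n-1})-u_{n+1}\|_1+s_n\le t_{n-1}+2\|u_n-u_{n+1}\|_1+s_n,
\]
which by \eqref{step} gives $9t_n\le5t_{n-1}+8s_n$. Summing over $a\le n\le b$, we obtain $\sum(t_n-2s_n)\le\frac54t_{a-1}\le\frac52\int u_a$. The first inequality in \eqref{step} now gives $\int u_a\le|G|+\frac14\int u_a$, which is \eqref{pot}.

\emph{Step 2: the motion.} We write $u_n^j,v_n^j,g_n^j$ for the functions attached to $G_j$. By \eqref{pot} there is a starting point $x_j$ in the middle half of $I_j$ with $u_a^j(x_j)\le8/750$. We move the points at the times $n=a,\dots,b$. Let $\rho$ denote the sum of the terms of $q$ read so far, minus the sum of the displacements made so far. We arrange that, before time $n$,
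\begin{equation}\label{inv}
\sum_ju_n^j(x_j)<1,\qquad|\rho|\le3h_n.
\end{equation}
This holds for $n=a$, since $80\cdot8<750$.

At time $n$ read $q_n$, so that now $|\rho|\le4h_n$. By moving at most four points by $h_n$ in the appropriate direction we can make $|\rho|\le h_n/2$. We use the points with the smallest values of $g_n^j(x_j)$. Then $\sum v_n^j(x_j)$ increases by at most $\frac4{80}\sum g_n^j(x_j)$. By \eqref{inv} and the definition of $u_n$, at the new positions we have $\sum v_n^j(x_j)<1$.

Next, leave in place the points with $v_n^j(x_j)=u_{n+1}^j(x_j)$. For each of the others, $v_n^j(x_j)$ is the average of the two numbers $u_{n+1}^j(x_j\pm h_n)$. Arrange these points in pairs. In each pair move one point by $h_n$ and the other by $-h_n$, in the way which gives the smaller sum of the $u_{n+1}^j$. If one point is left over, move it by $h_n$ in the better direction. Now $\sum u_{n+1}^j(x_j)<1$ and $|\rho|\le3h_n/2$, which is \eqref{inv} for $n+1$. All ties are broken by a fixed rule.

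Each point moves by at most $2h_n$ at time $n$, hence by less than $|I_j|/4$ in all, and it stays in $I_j$. At the end $\sum\mathbf 1_{G_j}(x_j)<1$, so that $x_j\in E_j(b)$ for every $j$. Let $\zeta_j(q)$ be a point of $E_j$ within $2^{-b}$ of $x_j$. The total displacement differs from $\sum q_n$ by at most $81\cdot2^{-b}$, and comparison with $q=0$ gives the stated bound. Finally, the positions after time $n<b$ depend only on the $q_i$ with $i\le n$, and they are within $2^{-n-3}+2^{-b}\le2^{-n}$ of the $\zeta_j(q)$. So the $\zeta_j$ are stable.
\end{proof}

A set of measure $\theta$ satisfies the hypothesis of Lemma \ref{Lgame} on each of a bounded number of consecutive ranges of scales. These ranges depend on the set, and we match different sets by the moving knife rule of fair division \cite{DS}. Let $\Q$ be the set of real sequences $(q_n)_{n\ge1}$ with $|q_n|\le2^{-n}$.

\begin{lem}\label{Lsum}
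For every $\theta>0$ there is an integer $K$ with the following property. If $E_1,\dots,E_K\subset[0,1]$ are measurable sets of measure at least $\theta$, then there are stable functions $\zeta_j:\Q\to E_j$ such that
\[
\sum_{j=1}^K\big(\zeta_j(q)-\zeta_j(0)\big)=\sum_{n=1}^\infty q_n\qquad(q\in\Q).
\]
\end{lem}

\begin{proof}
Passing to subsets, we may assume that the $E_j$ are compact and have measure at least $\theta/2$. Choose $J$ with $\kappa^J<\theta/2$, and put $M_i=10^{4i}$ and $K=80(M_1+\dots+M_J)$. Fix an integer $m$. For $0\le i\le J$, let $t_j(i)$ be the number of $n\in\{1,\dots,m\}$ with $|E_j(n)|>\kappa^i$. Then $t_j(0)=0$, $t_j(J)=m$, and
\begin{equation}\label{epoch}
\kappa^i<|E_j(n)|\le\kappa^{i-1}\qquad\text{for }t_j(i-1)<n\le t_j(i).
\end{equation}

Put $b_0=0$. In round $i=1,\dots,J$ select, among the sets not yet selected, the $80M_i$ with the largest $t_j(i)$. Let $b_i$ be the larger of $b_{i-1}$ and the smallest of these values. A set selected in round $i$ has $t_j(i-1)\le b_{i-1}$: this is trivial for $i=1$, and for $i>1$ the set was passed over in round $i-1$. Call the round active if $b_i>b_{i-1}$. In that case the selected sets also have $t_j(i)\ge b_i$. By \eqref{epoch}, they form $M_i$ teams of $80$ sets, to each of which Lemma \ref{Lgame} applies with $a=b_{i-1}+1$ and $b=b_i$. The ranges $b_{i-1}<n\le b_i$ of the active rounds partition $\{1,\dots,m\}$. In the sets of the other rounds we take constant functions $\zeta_j$.

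Given $q\in\Q$, go through the active rounds in order. Each team of round $i$ receives the input $(\tilde q_n/M_i)_{b_{i-1}<n\le b_i}$. Here $\tilde q_n=q_n$, except that from the first term we subtract the error of the previous active round, if there is one. The error of a round is the sum of its $\zeta_j(q)-\zeta_j(0)$ minus the sum of its $\tilde q_n$. By Lemma \ref{Lgame}, the error of round $i$ is at most $162M_i2^{-b_i}$ in absolute value. The inputs are admissible because, by induction,
\[
|\tilde q_n|\le(1+324M_{i-1})2^{-n}\le M_i2^{-n-4}.
\]
Since $\tilde q_n$ depends only on $q_1,\dots,q_n$, the $\zeta_j$ are stable functions of $q$. Also $\tilde q=0$ when $q=0$. All errors except the last one cancel, and so
\[
\Big|\sum_j\big(\zeta_j(q)-\zeta_j(0)\big)-\sum_{n=1}^\infty q_n\Big|\le(162M_J+1)2^{-m}.
\]
The space of all maps $\Q\to E_1\times\dots\times E_K$ is compact in the topology of pointwise convergence. Any cluster point of these maps as $m\to\infty$ has the required properties.
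\end{proof}

We regard the elements of $\Q^d$ as sequences of vectors in $\R^d$.

\begin{lem}\label{Lblock}
For every $\theta>0$ there is an integer $K=K(\theta,d)$ with the following property. Let $\{V_j\}$ be finitely many measurable subsets of the Euclidean unit ball of $\R^d$, each carrying a probability measure $\sigma_j$ with mean zero. Suppose that at least $K$ of these measures have a density bounded by $1/\theta$. Then there are maps $\xi_j:\Q^d\to V_j$ such that
\[
\sum_j\xi_j(q)=\sum_{n=1}^\infty q_n,
\]
and $\sum_j|\xi_j(q)-\xi_j(q')|\le K2^{2-n}$ whenever $q_i=q'_i$ for all $i\le n$.
\end{lem}

\begin{proof}
Call $V_j$ good if $\sigma_j$ has a density bounded by $1/\theta$. Let $V_j$ be good, let $u$ be a unit vector, and let $t=2^{-d-1}\theta$. The slab $|u\cdot v|\le t$ has $\sigma_j$ measure at most $1/2$. As the mean is zero, $\int(u\cdot v)_+d\sigma_j\ge t/4$. Hence the convex hull of $V_j$ contains the ball of radius $r=t/8$ about the origin.

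A good set has measure at least $\theta$. By Fubini's theorem, in each coordinate direction some line meets it in a measurable set of length at least $2^{1-d}\theta$, which lies in a segment of length $2$. Let $K_0$ be the integer of Lemma \ref{Lsum} for $2^{-d}\theta$. Then any group of $K_0$ good sets has initial points, one in each set, whose sum can be displaced by $2\sum q_n$, $q\in\Q$, in a prescribed coordinate direction. In particular, every displacement in $[-2,2]$ is possible. Form $2d+1$ such groups for each direction. They use $K_1=d(2d+1)K_0$ sets, and the sum $s$ of all the initial points has $|s|\le K_1$.

Take $K\ge K_1(1+1/r)$. Then $-s=\sum y_j$, where the sum is over the unused sets and $y_j$ lies in the convex hull of $V_j$: divide $-s$ equally among the unused good sets, and put $y_j=0$ for the others. The sets $V_j-y_j$ lie in the $\ell^1$ ball of radius $2d$. By Lemma \ref{LBF}, we can fix points $\xi_j$ in the unused sets with $\|s+\sum\xi_j\|_\infty\le4d$. In each direction, use $2d$ groups with fixed inputs to cancel the corresponding coordinate of $s+\sum\xi_j$, and give the last group the corresponding coordinate of $q/2$. The stability in Lemma \ref{Lsum} gives the last claim.
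\end{proof}

The last ingredient is a variant of the Marcinkiewicz Zygmund inequality for gradients of \cite{GG}. For small $h>0$ let $\{x_k\}$ be a maximal $h$ separated subset of $\M$, let $B_k$ be the closed ball of center $x_k$ and radius $2h$, and let $X_k:B_k\to\R^d$ be normal coordinates centered at $x_k$. Let $H_k(P)$ be the supremum on $B_k$ of the absolute values of the second derivatives of $P$ in these coordinates.

\begin{lem}\label{LMZ}
There is $c_0>0$ such that, if $L\ge1$ and $hL\le c_0$, then
\[
\sum_kH_k(P)\le cL\sum_k|\nabla P(x_k)|\qquad(P\in\Pi_L).
\]
\end{lem}

\begin{proof}
Let $G_R(x,y)=\sum_{\lambda>0}\chi_R(\lambda)\lambda^{-2}\varphi_\lambda(x)\varphi_\lambda(y)$. By Green's formula,
\[
P(x)-\int_\M P(y)dy=\sum_{R\le2L}\int_\M\nabla_yG_R(x,y)\cdot\nabla P(y)dy.
\]
The kernel $G_1$ is smooth, and Lemma \ref{Lker} applies to $R^2G_R$ for $R\ge2$. Hence
\[
|\nabla P(x)|+|\nabla^2P(x)|\le c\sum_{R\le2L}R^{d+1}\int_\M(1+R|x-y|)^{-d-1}|\nabla P(y)|dy.
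\]
Since $Rh\le2c_0$, the right hand side varies by a bounded factor on each $B_k$. These balls have bounded overlap and cover $\M$, so
\[
h^d\sum_kH_k(P)\le cL\|\nabla P\|_1\le cLh^d\sum_k\big(|\nabla P(x_k)|+hH_k(P)\big).
\]
If $c_0$ is small, the last term is absorbed by the left hand side.
\end{proof}

We can now prove Result (3).

\begin{thm}\label{Texact}
For every $0<\eta\le1$ there is $c=c(\M,\eta)>0$ with the following property. Suppose that the pieces of a partition have diameter at most $\delta$, and that every closed ball of radius $\delta/\eta$ contains a piece of measure at least $\eta\delta^d$. Then there are nodes $z_j\in U_j$ such that
\[
\sum_{j=1}^N\omega_jP(z_j)=\int_\M P(x)dx\qquad(P\in\Pi_{c/\delta}).
\]
\end{thm}

\begin{proof}
It suffices to consider $\delta\le\delta_0(\M,\eta)$. Indeed, for $\delta>\delta_0$ and $c$ small, $\Pi_{c/\delta}$ contains only the constants.

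Let $h=A\delta$, with a constant $A\ge1$ to be chosen, and let $x_k,B_k,X_k$ be as above. For small $\delta_0$, the maps $X_k$ distort distances by a factor at most $2$. Mark a point in each piece and assign the piece to an $x_k$ nearest to the mark. Let $\mathcal J_k$ be the set of indices assigned to $x_k$. The corresponding pieces lie in $B_k$, and they include all pieces contained in the ball of radius $h/3$ about $x_k$.

We have $\omega_j\le C\delta^d$, with $C$ depending only on $\M$. Put $\tau=2C\delta^{d+1}$. For $j\in\mathcal J_k$, let $V_j$ and $\sigma_j$ be the images of $U_j$ and of $\omega_j^{-1}dx|_{U_j}$ under the injective map
\[
z\longmapsto\frac1\tau\int_{U_j}\big(X_k(z)-X_k(x)\big)dx.
\]
Then $V_j$ lies in the unit ball and $\sigma_j$ has mean zero. If $\omega_j\ge\eta\delta^d$, the density of $\sigma_j$ is at most a constant times $(\tau/\omega_j)^d\omega_j^{-1}$, hence at most $1/\theta$, where $\theta$ depends only on $\M$ and $\eta$. Let $K=K(\theta,d)$ be as in Lemma \ref{Lblock}. Choose $A$ so large that, for small $\delta$, every ball of radius $h/3$ contains $K$ disjoint closed balls of radius $\delta/\eta$. Then Lemma \ref{Lblock} applies to each family $\{V_j\}_{j\in\mathcal J_k}$.

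In this way every array $q=(q^k)_k$ of sequences $q^k\in\Q^d$ determines nodes $z_j(q)\in U_j$. On $B_k$ write
\[
P(x)=P(x_k)+\nabla P(x_k)\cdot X_k(x)+r_k(x).
\]
Then $|r_k(x)-r_k(x')|\le chH_k(P)|X_k(x)-X_k(x')|$, and
\begin{equation}\label{split}
\sum_j\omega_jP(z_j(q))-\int_\M P(x)dx=\tau\sum_k\nabla P(x_k)\cdot\sum_{n=1}^\infty q_n^k+F_q(P),
\end{equation}
where
\[
F_q(P)=\sum_k\sum_{j\in\mathcal J_k}\int_{U_j}\big(r_k(z_j(q))-r_k(x)\big)dx.
\]
The pieces assigned to $x_k$ have total measure $O(h^d)$, so $|F_q(P)|\le cA^d\tau h\sum_kH_k(P)$. If $q$ and $q'$ have the same terms of index at most $n$, for all $k$, then Lemma \ref{Lblock} gives
\[
|F_q(P)-F_{q'}(P)|\le cK2^{-n}\tau h\sum_kH_k(P).
\]
Put $\mathcal N(P)=\tau\sum_k|\nabla P(x_k)|$. By Lemma \ref{LMZ}, we can take $L=c/\delta$, with $c$ small and $\delta_0\le c$, so that for all $P\in\Pi_L$ and all such $q,q'$,
\begin{equation}\label{contr}
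|F_q(P)|\le\tfrac14\mathcal N(P),\qquad|F_q(P)-F_{q'}(P)|\le2^{-n-2}\mathcal N(P).
\end{equation}

We conclude with an iteration as in Graves' open mapping theorem \cite{Gr}. By the Hahn Banach theorem, a linear functional on $\Pi_L$ which is bounded by $t\mathcal N$ can be represented as $P\mapsto\tau\sum_k\nabla P(x_k)\cdot u^k$, with vectors $|u^k|\le t$. Let $q^{[n]}$ denote the array with terms $q_1,\dots,q_n$ followed by zeros. Choose $q_1=(q_1^k)_k$ to represent $-F_{q^{[0]}}$, and then, inductively, $q_{n+1}$ to represent $F_{q^{[n-1]}}-F_{q^{[n]}}$. By \eqref{contr} this can be done with $|q_n^k|\le2^{-n}$. Thus $q^k\in\Q^d$, and
\[
\tau\sum_k\nabla P(x_k)\cdot\sum_{i=1}^{n+1}q_i^k=-F_{q^{[n]}}(P)\qquad(P\in\Pi_L).
\]
Again by \eqref{contr}, $F_{q^{[n]}}(P)\to F_q(P)$. Hence the right hand side of \eqref{split} vanishes for this $q$ and all $P\in\Pi_L$.
\end{proof}

\begin{cor}\label{Cexact}
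The nodes of Theorem \ref{Texact} satisfy $\E_{\alpha,p}\le c\delta^\alpha$ for all $1\le p\le\infty$ and $\alpha>d/p$. In particular, every partition into $N$ pieces of measure at least $a/N$ and diameter at most $bN^{-1/d}$ has nodes $z_j\in U_j$, independent of $\alpha$ and $p$, with $\E_{\alpha,p}\le cN^{-\alpha/d}$. Here $c$ depends also on $a$ and $b$.
\end{cor}

\begin{proof}
By \cite[Theorem 2.12]{BCCGST}, a probability measure which integrates exactly all $\varphi_\lambda$ with $\lambda<r$ has error at most $cr^{-\alpha}$ on the unit ball of $\W^{\alpha,p}$, for $1\le p\le\infty$ and $\alpha>d/p$. This gives the first claim. For the second take $\delta=bN^{-1/d}$ and $\eta=\min\{1,ab^{-d}\}$.
\end{proof}

\section{Further results}

At the threshold $\alpha=d+1$, Theorem \ref{Tup} loses the square of a logarithm. Rounding one scale at a time reduces this loss.

\begin{thm}\label{Tcrit}
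Every partition into pieces of diameter at most $\delta\le1$ has nodes $z_j\in U_j$ such that
\[
\E_{d+1,p}\le c\,\delta^{d+1}\begin{cases}\log^{1/2}(2/\delta)&\text{if }2\le p\le\infty,\\ \log(2/\delta)&\text{if }1\le p<2.\end{cases}
\]
\end{thm}

\begin{proof}
We may assume that $\delta$ is small. Let $T$ be the power of two with $1\le T\delta<2$. We shall find nodes with
\begin{equation}\label{flat}
\|\mu_R\|_\infty\le c(R\delta)^{d+1}\qquad(R\le T).
\end{equation}
This suffices. Indeed, for any choice of nodes, balls of radius $1/T$ have $\nu$ measure $O(T^{-d})$, so Lemma \ref{Lerr} gives the bound with $\log(2/\delta)$ for every $p$. Moreover $\sum_R\chi_R^2\ge1/2$, so that for $p\ge2$, by the same lemma,
\[
\E_{d+1,p}^2\le\E_{d+1,2}^2\le c\sum_RR^{-2d-2}\|\mu_R\|_2^2\le c\delta^{2d+2}\log(2/\delta).
\]

Cover $\M$ by finitely many coordinate cubes $[0,1)^d$, each chart being defined in a neighborhood of the closed cube. Mark a point in each piece, and assign the piece to a coordinate cube which contains the mark. It is enough to bound the contribution to $\mu_R$ of the pieces assigned to one chart. For a dyadic cube $Q$ of side $\ell$, $1/T\le\ell\le1$, the pieces of $Q$ are those with mark in $Q$. They lie in a convex neighborhood $Q^*$ of $Q$ of width $O(\delta)$.

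Let $D$ be the dimension of the space of polynomials of degree at most $d+1$. Given probability measures $\sigma_j$ on the pieces of $Q$, we can replace those which are not point masses by new ones $\sigma'_j$, in such a way that $\nu_Q=\sum\omega_j(\sigma_j'-\sigma_j)$ annihilates these polynomials, and all but at most $D$ of the $\sigma_j'$ are point masses. This is the Shapley Folkman lemma: first pass to finitely supported measures with the same moments, and then shrink the supports as in Lemma \ref{LBF}, which is possible as long as more than $D$ indices are undecided.

Start with $\sigma_j=\omega_j^{-1}dx|_{U_j}$. Perform this operation in all cubes of side $1/T$, then in all cubes of side $2/T$, and so on up to side $1$. Finally replace the at most $D$ remaining measures by arbitrary point masses in their pieces. This defines the nodes.

The pieces modified in a cube $Q$ have total measure $O(\delta^d)$. For $\ell=1/T$ this holds because they lie in $Q^*$, and for larger $\ell$ because there are at most $2^dD$ of them. Subtracting a Taylor polynomial, we get
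\[
\Big|\int fd\nu_Q\Big|\le c\delta^{d+1}\ell^{d+1}\sup_{Q^*}|\nabla^{d+2}f|,
\]
with derivatives taken in the chart. Take $f=\Phi_R(\cdot,y)$ and $\ell\le1/R$. By Lemma \ref{Lker}, the sum over all cubes of side $\ell$ is at most
\[
c\,\delta^{d+1}\ell^{d+1}R^{2d+2}(R\ell)^{-d}=c(R\delta)^{d+1}R\ell,
\]
and the sum over the dyadic $\ell\le1/R$ is at most $c(R\delta)^{d+1}$. All later modifications together concern at most $D$ pieces of each cube $Q$ of side $1/R$. The net change on such a piece is $\omega_j$ times a difference of two probabilities on $U_j$, so it contributes at most $c\delta^{d+1}R^{d+1}(1+R\operatorname{dist}(y,Q))^{-d-1}$. Summing over $Q$ gives \eqref{flat}.
\end{proof}

\begin{rem}
By Theorem \ref{Tlow}, the power of $\delta$ in Theorem \ref{Tcrit} is best possible. We do not know for which $d$ and $p$, if any, a logarithm is needed there. Nor do we know whether one is needed in Theorem \ref{Tup} when $\alpha=d$ and $\omega$ is much smaller than $\delta^d$. For all other values of $\alpha$, Theorems \ref{Tup} and \ref{Tlow} match in both parameters.
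\end{rem}

\begin{rem}
The assumption on the measures of the pieces cannot be dropped from Theorem \ref{Texact}. Otherwise the proof of Corollary \ref{Cexact} would give $\E_{\alpha,p}\le c\delta^\alpha$ for all partitions, against Theorem \ref{Tlow} with $\omega=\delta^d$ and $\alpha>d+1$. On the other hand, only one large piece is required in each ball of radius $\delta/\eta$. The other pieces may be arbitrarily small and arbitrarily many.
\end{rem}

\begin{rem}
For every $N$ there is a partition of $\M$ into $N$ pieces of equal measure and diameter $O(N^{-1/d})$, see \cite{GL}. Hence Theorem \ref{Texact} contains the theorems of \cite{BRV1} and \cite{GG} on the existence of equal weight rules which are exact on $\Pi_L$, for all $N\ge cL^d$. It gives a proof of them without degree theory, and it shows that such a rule can be threaded through every partition of this kind.
\end{rem}

\end{document}
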